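\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{lab}[prop]{}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathsf{T}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\subset}{\subseteq}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[Number fields needed for sums of squares]
{The degree of the number field needed\\ for a sum of squares
representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

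\begin{abstract}
Scheiderer showed that a form over $\Q$ can be a sum of squares over
$\R$ without being one over $\Q$. We determine how large a real number
field may be required. For forms of even degree at least four in at
least three variables, the logarithm of the worst-case field degree
equals the number of coefficients of the form, up to a polylogarithmic
factor. For forms of fixed degree $2d$ in $n+1$ variables the field
degree is $2^{\Theta(n^{2d})}$, even for positive definite nonsingular
forms. For fixed $n$ and a fixed, sufficiently large number of real
squares it is $2^{\Theta(d^n)}$.
\end{abstract}

\maketitle


\section*{Introduction}

Let $f\in\Q[x_0,\dots,x_n]$ be a form of degree $2d$ which is a sum of
squares over $\R$. Sturmfels asked whether $f$ must be a sum of squares
over $\Q$. Scheiderer \cite[Theorem 2.1]{sch} constructed
counterexamples, which are sums of two real squares, for all $n\ge2$
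and $d\ge2$. So exact certificates of nonnegativity may have to involve
algebraic numbers, and one wants to know of what degree. Put
$$\delta(f)\>=\>\min\bigl\{[K:\Q]\colon K\subset\R,\ f\text{ is a sum
of squares in }K[x_0,\dots,x_n]\bigr\},$$
and let $D(n,2d)$ be the supremum of $\delta(f)$ over all $f$ as above.
Scheiderer's theorem says that $D(n,2d)>1$ for $n,d\ge2$. Our main
result (Theorem \ref{main}) is that, in the same range,
$$\frac{c_1\,m}{\min(n,d)^{c_3}}\ \le\ \log D(n,2d)\ \le\
c_2\,m\cdot\min(d,\log m),\qquad m=\binom{n+2d}{n},$$
with absolute constants $c_i>0$. Here $m$ is the number of coefficients
of $f$, and logarithms are to base~$2$. Since $\min(n,d)\le\log m$, both
sides are within a power of $\log m$ of~$m$. For fixed $d$ they agree up
to a constant factor. For example, $D(n,4)=2^{\Theta(n^4)}$. For fixed
$n$ we obtain the exact order when the number of real squares is fixed
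and large enough. If that number is unrestricted, a factor $\log d$
remains between our bounds.

Here is what was known. Hillar \cite{hi} proved that a representation
over a totally real field descends to $\Q$. The examples of \cite{sch},
and their generalizations by Capco and Scheiderer \cite{cs}, are norms
of linear forms from fields of degree $2d$. They satisfy
$\delta(f)\le(2d)!$, whatever the number of variables. Laplagne found a
counterexample that is a sum of squares over $\Q(\sqrt[3]2)$ \cite{l1},
and later a positive definite nonsingular one, a quartic in eight
variables \cite{l2}. The optimal solution of a generic semidefinite
program has large algebraic degree, see Nie, Ranestad and Sturmfels
\cite{nrs} and Fawzi and Safey El Din \cite{fs}. This gives no lower
bound for $\delta(f)$: Gram spectrahedra are not generic, and we are
free to choose any of their points. Indeed $\delta(f)=1$ in the interior
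of the sums of squares cone (see \cite{hi} and the survey \cite{cpsv}).
We know of no earlier work on the growth of $D(n,2d)$.

In Section \ref{sect:upper} we prove the upper bound, by a standard
method. The substance of the paper lies in the lower bounds. Section
\ref{sect:few} treats a fixed number of variables. As in \cite{sch}, we
use that the summands of $f$ vanish at the Galois conjugates of its real
zeros, and we force the field to contain the cube roots of about $d^n$
primes. When there are many variables a different source of
irrationality is needed. In Section \ref{sect:mat} we construct a linear
equation for a $k\times k$ matrix, with a bounded number of terms, all
of whose solutions of norm at most one have degree $2^{\Omega(k^2)}$. In
Section \ref{sect:many} we encode such an equation in a form. For fixed
degree this form has only $O(k^2)$ coefficients, which is why the
resulting bound is sharp. Section \ref{sect:main} completes the proof,
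and the last section lists some questions that remain.


\section{An upper bound for the degree}\label{sect:upper}

We write $N(\nu,j)=\binom{\nu-1+j}j$ for the number of monomials of
degree $j$ in $\nu$ variables, and abbreviate $N=N(n+1,d)$ and
$m=N(n+1,2d)$.

\begin{thm}\label{upper}
Let $f\in\Q[x_0,\dots,x_n]$ be a form of degree $2d$ which is a sum of
$r$ squares over $\R$. Then
$$\delta(f)\>\le\>2^m\binom{rN+m}m\>\le\>\bigl(6+6rN/m\bigr)^m.$$
Consequently $D(n,2d)\le\bigl(6+9\min(2^d,\sqrt m)\bigr)^m$.
\end{thm}

The following lemma is an instance of the critical point method. Bounds
of the shape $\nu^{O(m)}$ are due to Grigoriev and Pasechnik \cite{gp}.
We include a proof since we need the more precise form.

\begin{lem}\label{quadmap}
Let $Q\colon\R^\nu\to\R^m$ be given by polynomials of degree $\le2$ over
$\Q$. If $Q$ has a real zero, it has one whose coordinates generate a
field of degree at most $B=2^m\binom{\nu+m}m$.
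\end{lem}

\begin{proof}
Let $J(z)$ be the Jacobian matrix of $Q$. The map
$$(t,z)\mapsto\bigl(t,\,z+t^{-1}J(z)^\T Q(z)\bigr)$$
from $\C^*\times\C^\nu$ to itself has finite fibres over a dense Zariski
open set. Choose $a\in\Q^\nu$ such that $\C^*\times\{a\}$ meets this
set, and let $Y$ be the preimage of $\C^*\times\{a\}$. For all but
finitely many $t$ the fibre $Y_t$ is finite. Its points correspond to
the solutions $(z,\lambda)\in\C^\nu\times\C^m$ of
$$Q(z)=t\lambda,\qquad z-a+J(z)^\T\lambda=0.$$
By the bihomogeneous B\'ezout theorem, their number is at most the
coefficient of $\alpha^\nu\beta^m$ in
$(2\alpha+\beta)^m(\alpha+\beta)^\nu$, hence at most $B$. Let
$\Gamma\subset\C\times\C^\nu$ be the closure of the union of those
components of $Y$ on which $t$ is not constant. This is a curve on which
$t$ has degree $\le B$. Passing to the normalization, we see that
$\Gamma$ has at most $B$ points with $t=0$. They are permuted by
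$\Aut(\C)$, so each has degree $\le B$ over $\Q$.

For $t>0$ let $z_t\in\R^\nu$ minimize $|Q(z)|^2+t|z-a|^2$. Then
$(t,z_t)\in Y$, and so $(t,z_t)\in\Gamma$ for small $t$. If $z^*$ is a
real zero of $Q$, then
$$|Q(z_t)|^2+t|z_t-a|^2\>\le\>t|z^*-a|^2.$$
Hence the $z_t$ have an accumulation point $z_0$ for $t\to0$, and
$Q(z_0)=0$, $(0,z_0)\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
The identity $f=p_1^2+\cdots+p_r^2$ consists of $m$ quadratic equations
in $rN$ unknowns. This gives the first assertion, using
$\binom am\le(3a/m)^m$. If $r$ is minimal, the products $p_ip_j$
($i\le j$) are linearly independent \cite{clr}, so $r\le\sqrt{2m}$. We
have $N\le m$. Also $N^2\le4^dm$, since a monomial of degree $2d$ has at
most $4^d$ divisors. Thus $rN/m\le\sqrt2\min(2^d,\sqrt m)$.
\end{proof}

\begin{rem}
One may ask only for a positive semidefinite Gram matrix over
$K\subset\R$, that is, for a sum of squares with positive weights from
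$K$. This changes $\delta(f)$ by a factor of at most~$2$. Indeed, choose
$a\in K$ positive in the given real embedding and negative in all other
real embeddings. Every positive element of $K$ is then totally positive
in $K(\sqrt a)$, hence a sum of squares there.
\end{rem}


\section{Counterexamples in a fixed number of variables}
\label{sect:few}

In this section we dehomogenize. Let $R_j$ be the space of real
polynomials of degree $\le j$ in $x_1,\dots,x_n$, and put
$r(n)=2+n(4n+5)^{n+1}$.

\begin{thm}\label{few}
Let $n\ge2$, $k\ge1$ and $d\ge4k(n+1)$. There is $f\in R_{2d}$ with
rational coefficients such that
\begin{itemize}
\item[(1)]
$f$ is a sum of $r(n)$ squares over $\R$;
\item[(2)]
every field $K\subset\R$ over which $f$ is a sum of squares contains
the real cube roots of at least $(2k)^n/8$ different primes.
\end{itemize}
In particular $\delta(f)\ge3^{(2k)^n/8}$.
\end{thm}

The last assertion follows from (2), since the real cube roots of $j$
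different primes generate a field of degree $3^j$ \cite{be}.

\begin{lab}\label{grid}
Put
$$S(t)=\prod_{j=1}^{2k}(t-j),\qquad A(t)=\prod_{j=1}^k(t^2+j^2),\qquad
T_i=S(x_i)A(x_i),$$
and let $\Omega\subset\C^n$ be the set of the $(4k)^n$ common zeros of
$T_1,\dots,T_n$. By a \emph{deformation} of $\Omega$ we mean a family
$\Omega'=(P')_{P\in\Omega}$ with $P'$ close to $P$, such that
$P\mapsto P'$ commutes with complex conjugation. Let
$I(\Omega')\subset R_d$ consist of the polynomials vanishing on
$\Omega'$, and let $V(\Omega')\subset R_{2d}$ consist of those whose
$1$-jet (value and gradient) vanishes on $\Omega'$.

Consider the products $x^\beta T^\alpha$ with $\alpha,\beta\in\N^n$ and
all $\beta_i<4k$. Those of degree $\le j$ form a basis of $R_j$. Those
with $|\alpha|\ge2$ have zero $1$-jet on $\Omega$. The $1$-jets of those
with $|\alpha|\le1$ form a basis of all conjugation-invariant $1$-jets
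on $\Omega$, because the $x^\beta$ interpolate uniquely on $\Omega$ and
the $T_i$ are local coordinates at each point of $\Omega$. The latter
products have degree $\le d$. Therefore
\begin{equation}\label{eq:V}
V(\Omega)\>=\>\sum_{i,j}T_iT_j\,R_{2d-8k},
\end{equation}
and $R_d$ maps onto the conjugation-invariant $1$-jets on $\Omega$.
Surjectivity persists for $\Omega'$ close to $\Omega$. So $I(\Omega')$
and $V(\Omega')$ have constant dimension and vary continuously with
$\Omega'$.
\end{lab}

\begin{lem}\label{opencone}
For $\Omega'$ close to $\Omega$, the set of sums of $r(n)-2$ squares of
elements of $I(\Omega')$ contains a nonempty open cone in $V(\Omega')$.
\end{lem}

\begin{proof}
Put $d'=d-4k$ and $b=\lfloor d'/(n+1)\rfloor\ge1$. Given
$\gamma\in\N^{n+1}$ with $|\gamma|=2d'$, round its entries down to
multiples of $b$. The resulting vector has sum $\ge d'$, and at most
$(2d'/b+1)^{n+1}\le(4n+5)^{n+1}$ vectors arise in this way. Below each
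of them choose a vector with sum $d'$. After dehomogenizing, we get at
most $(4n+5)^{n+1}$ monomials $\mu\in R_{d'}$ with
$\sum_\mu\mu R_{d'}=R_{2d'}$.

Let $g_1,\dots,g_r\in I(\Omega)$ be the products $T_i\mu$, so
$r\le r(n)-2$. By \eqref{eq:V} we have $\sum_jg_jI(\Omega)=V(\Omega)$.
This says that the sum of squares map $I(\Omega)^r\to V(\Omega)$ is
submersive at $(g_1,\dots,g_r)$. By continuity, the corresponding map
for $\Omega'$ is submersive at some point. Its image is therefore a cone
with nonempty interior.
\end{proof}

\begin{lab}
Our form will be a perturbation of
$$f_0\>=\>S(x_1)^2S(x_2)^2A(x_1)A(x_2)\>=\>S(x_1)S(x_2)\,T_1T_2.$$
Note that $f_0\in V(\Omega)$, and that $f_0=p^2+q^2$ with
$p,q\in R_{6k}\subset R_d$. Put $M=(2k)^n/2$. The points with
$A(x_1)=\cdots=A(x_n)=0$ form $M$ conjugate pairs $\zeta_j,\ol\zeta_j$
in $\Omega$. We also select $M$ different real points
$\xi_1,\dots,\xi_M$ of $\Omega$.
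\end{lab}

\begin{lem}\label{nonvanish}
Let $(f,\Omega')$ be sufficiently close to $(f_0,\Omega)$, where
$f\in R_{2d}$. For every real representation $f=\sum_ip_i^2$ there are
at least $M/4$ indices $j$ such that $\zeta_j'$ is not a common zero of
the $p_i$.
\end{lem}

\begin{proof}
First let $(f,\Omega')=(f_0,\Omega)$, and let $p_i\ne0$. Since $p_i$
vanishes at the real zeros of $f_0$, we have $p_i=S(x_1)S(x_2)g$.
Comparing degrees in each variable shows that $g$ involves only $x_1$
and $x_2$, and has degree $\le k$ in each. So $g$ is nonzero on at least
$k^2$ of the $4k^2$ pairs of roots of $A$. Hence $p_i$ is nonzero on at
least a quarter of the points $\zeta_j,\ol\zeta_j$, as required.

If the lemma were false, there would be a sequence of counterexamples
tending to $(f_0,\Omega)$. Diagonalizing the Gram matrices, we may
assume that each has $N$ summands, without changing their common zeros.
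The summands are bounded. Along a subsequence they converge, and the set
of $j$ for which $\zeta'_j$ is a common zero is constant. The limit
contradicts the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{few}]
Let $\theta_1,\dots,\theta_M$ be the real cube roots of $M$ different
primes. The field $\Q(\theta_j)$ is dense in
$\Q(\theta_j)\otimes\R=\R\times\C$. So there is
$\xi'_j\in\Q(\theta_j)^n$ arbitrarily close to $\xi_j$ whose two other
conjugates $\zeta'_j,\ol{\zeta'_j}$ are arbitrarily close to
$\zeta_j,\ol\zeta_j$. Leave the remaining points of $\Omega$ unchanged;
they form a conjugation-invariant subset of $\Q(\sqrt{-1})^n$. The
resulting deformation $\Omega'$ is Galois invariant, so rational
polynomials are dense in $V(\Omega')$.

By \ref{grid} there are $p',q'\in R_d$ whose $1$-jets at each $P'$ equal
those of $p,q$ at $P$, and which tend to $p,q$ as $\Omega'\to\Omega$.
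Then $f_1=p'^2+q'^2$ lies in $V(\Omega')$. Adding to $f_1$ a suitable
small element of the cone in Lemma \ref{opencone}, we obtain a rational
$f\in V(\Omega')$ which is a sum of $r(n)$ real squares. We make all
choices so that Lemma \ref{nonvanish} applies to $(f,\Omega')$.

Let $f=\sum_ip_i^2$ over $K\subset\R$. All $p_i$ vanish at the real zero
$\xi'_j$ of $f$. If $\theta_j\notin K$, then $t^3-\theta_j^3$ is
irreducible over $K$. In this case $\zeta'_j$ is conjugate to $\xi'_j$
over $K$, and all $p_i$ vanish at $\zeta'_j$. By Lemma \ref{nonvanish},
at least $M/4$ of the $\theta_j$ lie in~$K$.
\end{proof}


\section{Matrix equations with solutions of large degree}
\label{sect:mat}

We say that a linear map between spaces of matrices \emph{has $h$ terms}
if it is a sum of $h$ maps $Z\mapsto AZB$ or $Z\mapsto AZ^\T B$ with
rational matrices $A,B$. Its adjoint for the trace inner product then
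has $h$ terms as well. Extracting a block from a matrix, or placing a
matrix as a block into a larger one, takes one term. A
\emph{contraction} is a real matrix of operator norm at most~$1$.

\begin{thm}\label{mateq}
Let $\rho\ge1$ and $k\ge36\rho$, and let $F\subset\R$ be a number field.
There are a linear map $\Theta\colon\Mat_k\to\Mat_k$ with $34$ terms, a
matrix $C\in\Mat_k(\Q)$ and a number field $E\subset\R$ such that
\begin{itemize}
\item[(1)]
$\Theta(Z)=C$ holds for some contraction $Z$;
\item[(2)]
the entries of every such $Z$ generate a field containing $E$;
\item[(3)]
$[EF:F]\ge2^{\rho(\rho+1)/2}$.
\end{itemize}
\end{thm}

The degree of the map in the next lemma is a maximum likelihood degree,
in the sense studied by Sturmfels and Uhler \cite{su}. To bound it from
below we use Strassen's degeneration of matrix multiplication into
independent scalar products \cite{st}.

\begin{lem}\label{mldeg}
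Let $\kappa=6\rho$. There are a map
$\Lambda\colon\Mat_\kappa\to\Mat_\kappa$ with $12$ terms, whose image
$L$ consists of symmetric matrices, and a positive definite rational
matrix $X_0$, such that the rational map
$$\varphi\colon X_0+L\dashrightarrow L^*,\qquad
\varphi(X)(W)=\tr(X^{-1}W),$$
is dominant of degree at least $2^{\rho(\rho+1)/2}$.
\end{lem}

\begin{proof}
Call a holomorphic map between spaces of equal dimension \emph{rich} if
some fibre contains at least $2^{\rho(\rho+1)/2}$ points with invertible
Jacobian. Richness is unaffected by linear coordinate changes in source
and target. By the implicit function theorem it is preserved under
perturbations that are small near these points. A rich rational map is
dominant of degree $\ge2^{\rho(\rho+1)/2}$.

\emph{Step 1.} Put $\sigma=\rho-1$, and take variables
$x_{ij},y_{ij},z_{ij}$ for $i,j\ge0$, $i+j\le\sigma$. The cubic
$$g_0\>=\>\sum_{i+j+l=\sigma}x_{ij}y_{jl}z_{li}$$
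is a sum of $\rho(\rho+1)/2$ monomials, and each variable occurs in
exactly one of them. The gradient of $xyz$ takes the value $(1,1,1)$ at
the two points $\pm(1,1,1)$, where the Hessian is invertible. So
$\nabla g_0$ is rich.

Let $g=\sum x_{ij}y_{jl}z_{li}$, summed over all triples for which the
three variables exist. Multiply $x_{ij},y_{ij},z_{ij}$ by
$\eta^{\omega(i,j)}$, where $\eta>0$ and
$\omega(i,j)=i^2+2ij-2\sigma i+\sigma^2/3$. The term with indices
$(i,j,l)$ gets multiplied by $\eta^{(i+j+l-\sigma)^2}$. The rescaled
cubic tends to $g_0$ for $\eta\to0$, so $\nabla g$ is rich.

\emph{Step 2.} For rational $\epsilon>0$ define an involution $\iota$ of
$\Mat_\rho$ by
$$(\iota U)_{ij}\>=\>\epsilon^{i+j-\sigma}\,U_{\sigma-j,\sigma-i}
\qquad(0\le i,j\le\sigma).$$
It has the form $U\mapsto AU^\T B$, and its fixed space $S_\epsilon$ is
the image of $1+\iota$. The entries with $i+j\le\sigma$ are coordinates
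on $S_\epsilon$. Every other entry is one of these times a positive
power of $\epsilon$. In these coordinates the cubic $\tr(U_1U_2U_3)$ on
$S_\epsilon^3$ tends to $g$ for $\epsilon\to0$. Fix $\epsilon$ so small
that its gradient is rich.

\emph{Step 3.} For $U_1,U_2,U_3\in S_\epsilon$ put
$$H=\begin{pmatrix}0&U_1&0\\0&0&U_2\\U_3&0&0\end{pmatrix}.$$
Since $\det(I+\eta H)=\det(I+\eta^3U_1U_2U_3)$, the functions
$\eta^{-3}\log\det(I+\eta H)$ tend to $\tr(U_1U_2U_3)$ for $\eta\to0$,
locally uniformly. So the gradient of $\log\det(I+H)$ is rich.

Let $L$ be the space of all matrices
$\left(\begin{smallmatrix}0&H\\H^\T&0\end{smallmatrix}\right)$. It is
the image of a map $\Lambda$ with $12$ terms: extract three disjoint
blocks of size $\rho$, apply $1+\iota$ to each, and put the results and
their transposes into place. Let $\varphi_\tau\colon L\dashrightarrow
L^*$ be the differential of
$$W\mapsto\log\det\left(\begin{pmatrix}\tau I&I\\I&\tau I\end{pmatrix}
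+W\right).$$
For $\tau=0$ the determinant is $\pm\det(I+H)^2$, so $\varphi_0$ is
rich. Hence the rational map $(\tau,W)\mapsto(\tau,\varphi_\tau(W))$ is
rich. Over a dense Zariski open set it is an unramified covering of
degree $\ge2^{\rho(\rho+1)/2}$. Therefore $\varphi_\tau$ is rich for all
but finitely many $\tau$. Choose such a rational $\tau>1$, and let
$X_0=\left(\begin{smallmatrix}\tau I&I\\I&\tau I\end{smallmatrix}\right)$.
\end{proof}

\begin{lab}\label{hilbert}
We use Hilbert's irreducibility theorem in the following form
\cite[Chapter 3]{se}. Let $\varphi$ be a dominant rational map of degree
$\Delta$ between affine spaces of dimension $a$ over $\Q$, and let $F$
be a number field. Then the points $y\in\Q^a$ whose fibre consists of
$\Delta$ points, all conjugate over $F$, are dense in $\R^a$. (The
exceptions lie in a thin subset of $F^a$. Its intersection with $\Q^a$
is thin, and the complement of a thin subset of $\Q^a$ is dense.)

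Apply this to the map of Lemma \ref{mldeg}. The positive definite
matrices form a nonempty open subset of $X_0+L$, and their image under
$\varphi$ has nonempty interior. So there is a positive definite
$X_*\in X_0+L$ such that $\varphi(X_*)$ is rational, and such that the
entries of $X_*$ generate a number field $E$ with
$[EF:F]=\deg(\varphi)$. Since $\log\det$ is strictly concave, $X_*$ is
the only positive definite point in its fibre. Choose a rational
symmetric matrix $Y_0$ with $X_*^{-1}-Y_0\in L^\perp$.
\end{lab}

\begin{proof}[Proof of Theorem \ref{mateq}]
We single out $X_*$ by the familiar device of requiring primal and dual
feasibility with zero duality gap. Let $A=\diag(1,\dots,\kappa)$, and
let $B$ be the nilpotent Jordan block of size $\kappa$. The matrices
$[A,W_1]+[B,W_2]$ are exactly those of trace zero: the first commutator
yields all matrices with zero diagonal, and the second yields the
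differences of consecutive diagonal matrix units. Take unknown matrices
$M=\left(\begin{smallmatrix}X&M_{12}\\M_{21}&Y\end{smallmatrix}\right)$
of size $2\kappa$ and $W,W_1,W_2$ of size $\kappa$, subject to
\begin{equation}\label{eq:system}
\begin{gathered}
M-M^\T=0,\qquad M_{12}=I,\qquad X-\Lambda(W)=X_0,\qquad
\Lambda^*(Y)=\Lambda^*(Y_0),\\
X_0Y+XY_0-[A,W_1]-[B,W_2]=I+X_0Y_0.
\end{gathered}
\end{equation}
The left hand sides have $2+1+13+12+6=34$ terms. The third and fourth
equations express that $X-X_0\in L$ and $Y-Y_0\in L^\perp$. They imply
$\tr((X-X_0)(Y-Y_0))=0$. Given this, the fifth equation is solvable for
$W_1,W_2$ if and only if $\tr(XY)=\kappa$.

Hence there is a real solution with $X=X_*$, $Y=X_*^{-1}$, and it has
$M\succeq0$. Conversely, in any solution with $M\succeq0$ we have
$X\succ0$ and $Y-X^{-1}\succeq0$, because $M_{12}=I$. From
$\tr(X(Y-X^{-1}))=0$ we get $Y=X^{-1}$. Thus $\varphi(X)=\varphi(X_*)$,
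and $X=X_*$ by \ref{hilbert}.

Fix a solution with $M\succeq0$, and a rational $\eta>0$ so small that
the $k\times k$ matrix
$$Z\>=\>\diag(I-\eta M,\ \eta W,\ \eta W_1,\ \eta W_2,\ 0)$$
is a contraction. For arbitrary $Z\in\Mat_k$, define $M,W,W_1,W_2$ from
the first four diagonal blocks of $Z$ by the same formulas. Substitute
them into \eqref{eq:system}, and arrange the five equations as diagonal
blocks, of total size $6\kappa\le k$. This gives one equation
$\Theta(Z)=C$ with $34$ terms, and (1) holds. If a contraction $Z$
solves it, then $I-\eta M$ is a symmetric contraction. So $M\succeq0$
and $X=X_*$, which proves (2). Assertion (3) was arranged in
\ref{hilbert}.
\end{proof}


\section{Counterexamples in many variables}\label{sect:many}

\begin{thm}\label{encode}
Let $d\ge2$ and $q,\ell\ge1$, and put $k=q^2N(\ell,d-2)$. Let
$\Theta\colon\Mat_k\to\Mat_k$ have $h$ terms, let $C\in\Mat_k(\Q)$, and
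assume that $\Theta(Z)=C$ for some contraction $Z$. There is a form $f$
over $\Q$, of degree $2d$ in $8hq+2\ell$ variables, such that
\begin{itemize}
\item[(1)]
$f$ is a sum of squares over $\R$;
\item[(2)]
if $f$ is a sum of squares over $K\subset\R$, then $\Theta(Z)=C$ for
some contraction $Z\in\Mat_k(K)$.
\end{itemize}
\end{thm}

\begin{lab}\label{notation}
Write $\Theta(Z)=\sum_{i=1}^h\theta_i(A_iZB_i^\T)$, where each
$\theta_i$ is the identity or transposition. As variables we take two
$\ell$-tuples $x,y$, and $q$-tuples $a_i,b_i,c_i,e_i$ for $1\le i\le2h$.
These $q$-tuples will be called \emph{tags}, of type $a$, $b$, $c$
or~$e$.

For $q$-tuples $s,t$ and an $\ell$-tuple $z$, let $v(s,t,z)$ be the
column of the $k$ monomials $s_\alpha t_\beta z^\gamma$ with
$|\gamma|=d-2$. The $k^2$ products of an entry of $v(s,t,x)$ with an
entry of $v(s',t',y)$ are different monomials. The same monomials arise
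from $v(s,s',x)$ and $v(t,t',y)$. So there is a permutation
$Y\mapsto Y^\sharp$ of matrix entries with
$$v(s,t,x)^\T\,Y\,v(s',t',y)\>=\>v(s,s',x)^\T\,Y^\sharp\,v(t,t',y).$$
For $1\le i\le h$ put
\begin{align*}
u_i&=v(a_i,b_i,x),& u_{h+i}&=v(a_{h+i},b_{h+i},y),\\
u'_i&=v(c_i,e_i,y),& u'_{h+i}&=v(c_{h+i},e_{h+i},x),
\end{align*}
and
$$(w_i,w'_i)\>=\>\begin{cases}
\bigl(v(a_i,c_i,x),\ v(b_i,e_i,y)\bigr)&\text{if $\theta_i$ is the
identity,}\\
\bigl(v(c_i,a_i,y),\ v(e_i,b_i,x)\bigr)&\text{otherwise.}
\end{cases}$$
In both cases
\begin{equation}\label{eq:swap}
u_i^\T\,Y\,u'_i\>=\>w_i^\T\,\theta_i(Y)^\sharp\,w'_i
\qquad(Y\in\Mat_k,\ i\le h).
\end{equation}
Call a pair $(i,j)\in\{1,\dots,2h\}^2$ \emph{idle} unless $i=j\le h$.
Let $\mathcal S$ be the set of all monomials
$$a_{i,\alpha}\,e_{j,\beta}\,\mu\qquad\text{and}\qquad
b_{i,\alpha}\,c_{j,\beta}\,\mu,$$
where $(i,j)$ is idle, $1\le\alpha,\beta\le q$, and $\mu$ is a monomial
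of degree $d-2$ in $(x,y)$. Finally put
$$u=\sum_{i=1}^hA_i^\T(u_i+u_{h+i}),\qquad
u'=\sum_{i=1}^hB_i^\T(u'_i+u'_{h+i}),\qquad w=\sum_{i=1}^hw_i.$$
Writing $|u|^2=u^\T u$, we define, for a large integer $\lambda$,
$$f\>=\>|u|^2+|u'|^2+2\,w_1^\T C^\sharp w'_1+\lambda\Bigl(|w|^2+
\sum_{i=2}^h|w'_i-w'_1|^2+\sum_{g\in\mathcal S}g^2\Bigr).$$
\end{lab}

\begin{lab}
\emph{Proof of (1).} Let $J$ be the real span of the products of two
elements of $\mathcal S$. If $(i,j)$ is idle, $J$ contains every
monomial of degree $2d$ whose tag factors come one each from
$a_i,b_i,c_j,e_j$, or one each from $a_i,c_i,b_j,e_j$. To see this, pair
the factor of type $a$ with that of type $e$, and the factor of type $b$
with that of type $c$.

Let $Z$ be a contraction with $\Theta(Z)=C$, and put
$Y_i=\theta_i(A_iZB_i^\T)^\sharp$, so that $\sum_iY_i=C^\sharp$. By
\eqref{eq:swap} we have, modulo $J$,
$$u^\T Zu'\>\equiv\>\sum_{i=1}^hu_i^\T A_iZB_i^\T u'_i
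\>=\>\sum_{i=1}^hw_i^\T Y_iw'_i
\>\equiv\>w_1^\T C^\sharp w'_1+\sum_{i=2}^hw^\T Y_i(w'_i-w'_1).$$
Let $\xi$ be the column consisting of $\mathcal S$ and the entries of
$w$ and of the $w'_i-w'_1$. We have shown that
$$f\>=\>\bigl(|u|^2+|u'|^2+2u^\T Zu'\bigr)+\xi^\T(\lambda I+G)\,\xi$$
with a real symmetric matrix $G$ independent of $\lambda$. The first
summand is a sum of squares since $Z$ is a contraction. So is the
second, for large $\lambda$.
\end{lab}

\begin{lab}
\emph{Proof of (2).} Let $f=|p|^2$, where $p$ is a column of $r$ forms
over $K$. The form $f$ is homogeneous of degree $4$ in all tags
together, and has degree $\le2$ in each tag. So $p=\sum p_{st}$, summed
over unordered pairs of different tags, with $p_{st}$ bilinear in $s,t$
and free of other tags. The component of $f$ of bidegree $(2,2)$ in
$s,t$ is $|p_{st}|^2$. Therefore $p_{st}=0$ unless $st$ is one of
$$a_ib_i,\ c_ie_i\ \ (i\le2h),\qquad a_ic_i,\ b_ie_i\ \ (i\le h),\qquad
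a_ie_j,\ b_ic_j\ \ ((i,j)\text{ idle}).$$
Moreover, if this component is free of $x$ or of $y$, then so is
$p_{st}$. Hence there are $k\times r$ matrices over $K$ with
$$p_{a_ib_i}=P_i^\T u_i,\qquad p_{c_ie_i}=P_i'^\T u'_i,\qquad
p_{a_ic_i}=Q_i^\T w_i,\qquad p_{b_ie_i}=Q_i'^\T w'_i.$$
Keeping two types of tags and setting the other two equal to zero, we
get four identities:
\begin{equation}\label{eq:four}
\begin{aligned}
\Bigl|\sum_{i=1}^{2h}P_i^\T u_i\Bigr|^2&=|u|^2,\qquad&
\Bigl|\sum_{i=1}^{2h}P_i'^\T u'_i\Bigr|^2&=|u'|^2,\\
\Bigl|\sum_{i=1}^hQ_i^\T w_i\Bigr|^2&=\lambda|w|^2,&
\Bigl|\sum_{i=1}^hQ_i'^\T w'_i\Bigr|^2&=\lambda\sum_{i=2}^h
|w'_i-w'_1|^2.
\end{aligned}
\end{equation}
In each of them, the columns with different indices $i$ involve
different tags. After putting $x=y=z$ we can therefore specialize these
columns independently to $0$ or $\pm v$, where $v=v(s,t,z)$. The right
hand sides vanish for, respectively, $u_i=-u_{h+i}=v$, for
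$u'_i=-u'_{h+i}=v$, for $w_1=-w_i=v$ (all other columns being zero), and
for $w'_1=\cdots=w'_h=v$. Since the entries of $v$ are linearly
independent, we conclude
\begin{equation}\label{eq:lin}
P_{h+i}=P_i,\qquad P'_{h+i}=P'_i,\qquad Q_i=Q_1\quad(i\le h),\qquad
\sum_{i=1}^hQ'_i=0.
\end{equation}

Now compare the components multilinear in $a_i,b_i,a_{h+j},b_{h+j}$ in
the first identity of \eqref{eq:four}. The products of entries of $u_i$
and $u_{h+j}$ are different monomials, so $P_iP_j^\T=A_iA_j^\T$ for all
$i,j\le h$. Let $P$ and $A$ be obtained by stacking $P_1,\dots,P_h$ and
$A_1,\dots,A_h$. Then $PP^\T=AA^\T$, and in particular $P$ and $A$ have
the same column space. The Moore--Penrose inverse $A^+$ is rational, so
$R=A^+P$ has entries in $K$. We have $P=AR$, and $RR^\T=A^+A$ is an
orthogonal projection. Thus $P_i=A_iR$ with a contraction $R$ over $K$.
In the same way $P'_i=B_iR'$ with a contraction $R'$ over $K$. Then
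$Z=RR'^\T$ is a contraction in $\Mat_k(K)$, and
$P_iP_i'^\T=A_iZB_i^\T$.

Finally, for $i\le h$, compare the components of $f=|p|^2$ multilinear
in $a_i,b_i,c_i,e_i$. Since $p_{a_ie_i}=0$, we obtain
$$u_i^\T A_iZB_i^\T u'_i+w_i^\T Q_1Q_i'^\T w'_i\>=\>
\begin{cases}w_1^\T C^\sharp w'_1&\text{if }i=1,\\0&\text{if }i>1.
\end{cases}$$
By \eqref{eq:swap}, the matrix
$\theta_i(A_iZB_i^\T)^\sharp+Q_1Q_i'^\T$ is $C^\sharp$ for $i=1$ and
zero otherwise. Summing over $i$ and using \eqref{eq:lin} gives
$\Theta(Z)=C$. This proves Theorem \ref{encode}.
\qed
\end{lab}

\begin{cor}\label{many}
There is an absolute constant $c>0$ with the following property. Let
$\nu\ge12000$ and $d\ge2$, and let $F\subset\R$ be a number field. Then
there are a form $f$ over $\Q$ of degree $2d$ in $\nu$ variables, which
is a sum of squares over $\R$, and a number field $E\subset\R$ with
$$\log\,[EF:F]\>\ge\>c\,d^{-278}\,N(\nu,2d),$$
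such that every $K\subset\R$ over which $f$ is a sum of squares
contains~$E$.
\end{cor}

\begin{proof}
Put $q=\lceil\nu/(1000d)\rceil$, $\ell=\lfloor(\nu-272q)/2\rfloor$ and
$k=q^2N(\ell,d-2)$. Then
$$\nu-2\ell\>\le\>273+0.272\,\nu/d\>\le\>\nu/2.$$
We have $k\ge36$, since $q\ge6$ if $d=2$, and $k\ge\ell$ if $d>2$. Apply
Theorem \ref{mateq} with $\rho=\lfloor k/36\rfloor\ge k/72$, and then
Theorem \ref{encode} with $h=34$. This gives a form in
$272q+2\ell\le\nu$ variables, and a field $E$ with
$\log\,[EF:F]\ge\frac12(k/72)^2$.

It remains to show $N(\nu,2d)=O(d^{278}k^2)$. Put $j=2d-4$. First,
$$N(\nu,2d)\>\le\>\nu^4N(\nu,j)\>\le\>(1000\,dq)^4N(\nu,j).$$
Second, for $i\ge\nu/2$ we have
$N(i+1,j)/N(i,j)=1+j/i\le\min\{d,\exp(4d/\nu)\}$, and so
$$N(\nu,j)\>\le\>\exp(2)\,d^{273}\,N(2\ell,j).$$
Third, $N(\ell,i)$ is log-concave in $i$, whence
$$N(2\ell,j)\>=\>\sum_{i=0}^jN(\ell,i)\,N(\ell,j-i)\>\le\>
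2d\,N(\ell,d-2)^2.$$
Together these estimates give the claim.
\end{proof}


\section{The order of growth}\label{sect:main}

Let $D_r(n,2d)$ be defined like $D(n,2d)$, using only forms that are
sums of $r$ squares over $\R$. The number of squares over the number
field remains unrestricted.

\begin{thm}\label{main}
Let $n\ge2$, $d\ge2$ and $m=\binom{n+2d}n$.
\begin{itemize}
\item[(a)]
With absolute constants $c_1,c_2>0$ we have
$$\frac{c_1\,m}{\min(n,d)^{558}}\>\le\>\log D(n,2d)\>\le\>
c_2\,m\cdot\min(d,\log m).$$
\item[(b)]
For fixed $d$ we have $\log D(n,2d)=\Theta(n^{2d})$. For $n\ge6d+5$
this remains true if only positive definite forms defining nonsingular
complex hypersurfaces are admitted.
\item[(c)]
For fixed $n$ and fixed $r\ge r(n)$ we have
$\log D_r(n,2d)=\Theta(d^n)$.
\end{itemize}
\end{thm}

We have not tried to optimize the exponent in (a). Corollary \ref{many}
is weak when $d$ is much larger than $n$. In that range we place many
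independent examples of smaller degree at the points of a grid.

\begin{lem}\label{amplify}
Let $j,s\ge1$. For each $P\in\{1,\dots,j\}^n$ let
$g_P\in\Q[x_1,\dots,x_n]$ be a form of degree $2s$ which is a sum of
squares over $\R$. There is a polynomial $f\in\Q[x_1,\dots,x_n]$ of
degree $\le2j(s+n)$, a sum of squares over $\R$, such that all $g_P$ are
sums of squares over any field $K\subset\R$ over which $f$ is one.
\end{lem}

\begin{proof}
Let $T(t)=\prod_{i=1}^j(t-i)$, and let $L_P$ be the Lagrange polynomial
of degree $n(j-1)$ which is $1$ at $P$ and $0$ at the other grid points.
Put
$$f\>=\>\sum_PL_P^2\cdot g_P\bigl(T(x_1),\dots,T(x_n)\bigr).$$
Then $f(P+y)=g_P(T'(P_1)y_1,\dots,T'(P_n)y_n)$ up to terms of order
$>2s$, and the $T'(P_i)$ are nonzero integers. If $f=\sum_ip_i^2$ over
$K\subset\R$, all $p_i$ vanish to order $\ge s$ at $P$. Their Taylor
terms of degree $s$ give a representation of $g_P$ over~$K$.
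\end{proof}

To remove zeros and singularities we add positive definite forms from
the boundary of the sums of squares cone, in new variables. This idea is
taken from Laplagne's example \cite{l2}.

\begin{lem}\label{smooth}
Let $f\in\Q[x_1,\dots,x_\nu]$ be a form of degree $2d\ge4$ which is a
sum of squares over $\R$, and let $n+1\ge(2d+2)\nu$. There is a positive
definite nonsingular form $g$ over $\Q$, of degree $2d$ in $n+1$
variables, which is a sum of squares over $\R$ and satisfies
$\delta(g)\ge\delta(f)$.
\end{lem}

\begin{proof}
Take new variables $y_{ij}$ ($i\le\nu$, $j\le2d+1$), and further
variables $z_l$ to bring the total to $n+1$. Let $q_1,q_2,\dots$ be the
forms
$$x_i^{d-2}(y_{ij}^2-x_i^2),\qquad y_{ij}^{d-2}(y_{ij}^2-x_i^2),\qquad
x_i^{d-1}\sum_jy_{ij},\qquad z_l^d.$$
They have no common complex zero except the origin, since an odd number
of signs cannot add up to zero. By Bertini's theorem,
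$g=f+\sum_\alpha\gamma_\alpha q_\alpha^2$ is nonsingular for suitable
positive rational $\gamma_\alpha$. Clearly $g$ is a positive definite
sum of squares.

By a theorem of Grigoriev \cite{gr} and Laurent \cite{la}, there is a
linear functional $\mathcal E$ on
$\Q[\eta_1,\dots,\eta_{2d+1}]/(\eta_j^2-1\colon j\le2d+1)$ with
$\mathcal E(1)=1$ and $\mathcal E((\sum_j\eta_j)^2)=0$, such that
$\mathcal E(p^2)\ge0$ whenever $\deg(p)\le d$. Define a $K[x]$-linear
map $K[x,y,z]\to K[x]$ by substituting $z=0$ and $y_{ij}=x_i\eta_{ij}$,
and then applying $\mathcal E^{\otimes\nu}$. It sends each $q_\alpha^2$
to $0$, hence $g$ to $f$. The moment matrix of $\mathcal E^{\otimes\nu}$
on monomials of degree $\le d$ is rational and positive semidefinite,
being a principal submatrix of a tensor power of such a matrix. It is
therefore a sum of matrices $aa^\T$ with rational columns $a$. So our
map sends squares of forms of degree $d$ to sums of squares in $K[x]$.
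\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All upper bounds follow from Theorem \ref{upper}; for (c) note that
$rN/m\le r$. The lower bound in (c) follows from Theorem \ref{few} with
$k=\lfloor d/(4n+4)\rfloor$. For the finitely many $d<4n+4$ we use
$D_2(n,2d)\ge2$ \cite[Theorem 2.1]{sch}.

Since (c) gives the lower bound in (a) for the finitely many $n<12000$,
assume $n\ge12000$. If $d\le n^2$, then $d\le\min(n,d)^2$, and Corollary
\ref{many} with $\nu=n+1$ suffices. If $d>n^2$, put
$j=\lfloor d/n^2\rfloor$ and $s=\lfloor d/j\rfloor-n$. Then
$$2\le s\le2n^2,\qquad j(s+n)\le d,\qquad js\ge d-j(n+1)\ge
d\,(1-2/n).$$
Use Corollary \ref{many} to choose $j^n$ forms $g_P$ of degree $2s$ in
$n$ variables one after the other, each time taking for $F$ the
compositum of the fields $E$ obtained so far. Lemma \ref{amplify} and
homogenization give
$$\log D(n,2d)\>\ge\>\frac{c\,j^nN(n,2s)}{s^{278}}\>\ge\>
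\frac{c\,(2js)^n}{2s^{279}\,n!}\>\ge\>
\frac{c'}{n^{558}}\cdot\frac{(2d)^n}{n!}$$
with an absolute constant $c'>0$. Since $d>n^2$, we have
$m\le(2d+n)^n/n!\le2\,(2d)^n/n!$. This proves (a).

The first assertion of (b) is a special case of (a). The second follows
from Lemma \ref{smooth} with $\nu=\lfloor(n+1)/(2d+2)\rfloor\ge3$.
\end{proof}


\section{Some open questions}

\begin{lab}
For fixed $n$, the order of $\log D(n,2d)$ lies between $d^n$ and
$d^n\log d$. We have not been able to close this gap. By Theorem
\ref{upper}, forms that exceed the lower order would need an unbounded
number of real squares.
\end{lab}

\begin{lab}
Is $D(n,2d)\ge2^{cm}$ with one constant $c>0$ for all $n,d\ge2$? Theorem
\ref{main} gives such a bound whenever $\min(n,d)$ is bounded.
\end{lab}

\begin{lab}
The forms in Theorem \ref{few} have many real zeros. For fixed $n$, can
degree $2^{cd^n}$ be forced by positive definite forms?
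\end{lab}

\begin{lab}
Our constructions use approximation and Hilbert's irreducibility
theorem, and we have not estimated the heights of the resulting forms.
How large can $\delta(f)$ be for a quartic whose coefficients are
integers of bounded size?
\end{lab}


\end{document}
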